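\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\ini}{in}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Primary decomposition of polyomino ideals: one hole and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B50, 05E40}
\keywords{Polyominoes, primary decomposition, radical ideal, zig-zag walk.}

\begin{document}

\begin{abstract}
We determine the minimal primary decomposition of the ideal of every polyomino with exactly one hole, extending the known case of closed paths. Such an ideal is radical and Cohen--Macaulay, its height is the number of cells, and it is prime if and only if the polyomino has no zig-zag walk. Each of these statements fails for some polyomino with two holes. In particular, polyomino ideals need not be radical or unmixed, and both the height conjecture and the zig-zag walk conjecture are false.
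\end{abstract}

\maketitle

\section{Introduction}

\noindent A polyomino is a plane figure obtained by gluing finitely many unit lattice squares along their edges. To a polyomino $\cP$ and a field $K$, Qureshi \cite{Q} attached the ideal $I_\cP$ of its inner $2$-minors and the quotient ring $K[\cP]$. If $\cP$ is simple, that is, has no hole, then $K[\cP]$ is a Cohen--Macaulay domain and the height of $I_\cP$ is the number $|\cP|$ of cells \cite{HM,QSS}. Qureshi, Shibuta and Shikama \cite{QSS} proposed, as a next step, to classify the prime polyominoes with one hole.

A rectangle with one convex hole is prime \cite{HQ,Sh}. Mascia, Rinaldo and Romeo \cite{MRR} showed that a zig-zag walk obstructs primality, and conjectured that there is no other obstruction \cite[Conjecture 4.6]{MRR}. Among polyominoes with one hole, the conjecture was confirmed for closed paths \cite{CN}, weakly closed paths \cite{CNU1} and, recently, dilated closed paths \cite{L}. See \cite{NQ,WG} for other classes.

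Less is known about non-prime polyominoes. Herzog, Hibi and Moradi \cite[Theorem 3.1]{HHM} proved that $\hgt I_\cP=|\cP|$ whenever $I_\cP$ is unmixed, and Dinu and Navarra \cite{DN} conjectured this equality for all polyominoes. Ideals of closed paths are radical and Cohen--Macaulay \cite{CNU2,CJN,N}. The closest work to ours is that of Cisto, Navarra and Veer \cite{CNV}. They showed that every minimal prime of $I_\cP$ comes from an admissible set of vertices, and that the ideal of a non-prime closed path is the intersection of two explicit primes of height $|\cP|$. They asked whether all polyomino ideals are radical and unmixed, and whether the minimal primes other than the lattice ideal always come from zig-zag walks.

In this article we show that the answers are positive for one hole and negative for two. For every polyomino with one hole, of any shape and thickness, the inner $2$-minors form a Gr\"obner basis and $K[\cP]$ is reduced and Cohen--Macaulay (Theorem~\ref{thm:CM}). Our main result, Theorem~\ref{thm:main}, gives the minimal primary decomposition. Its components are explicit primes of height $|\cP|$, and there can be arbitrarily many of them. Each one, other than the lattice ideal, contains the variables on the necklace of a zig-zag walk, so the zig-zag walk conjecture holds for one hole (Theorem~\ref{thm:zigzag}). With two holes, a polyomino of $14$ cells violates unmixedness and the height conjecture, one of $21$ cells has a non-radical ideal, and one of $28$ cells violates the zig-zag walk conjecture. All results hold over every field.

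Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:groebner} we construct the Gr\"obner basis and a shelling, and in Section~\ref{sec:primary} we deduce the decomposition. Section~\ref{sec:counter} contains the counterexamples, and the last section lists what remains open.

\section{Cells, tours and zig-zag walks}\label{sec:prelim}

\noindent The \emph{cell} $(i,j)$ is the square $[i,i+1]\times[j,j+1]$, where $i,j\in\Z$. Let $\cP$ be a finite collection of cells, with vertex set $V$ and edge set $E$. It is \emph{weakly connected} if the union of its cells is connected, and a \emph{polyomino} if any two cells are joined by a sequence of cells of $\cP$ in which consecutive ones share an edge. A \emph{hole} is a bounded component of the complement of the union. An \emph{inner interval} is a non-degenerate lattice rectangle all of whose cells are in $\cP$. If $p,q$ and $r,s$ are its pairs of opposite corners, then $x_px_q-x_rx_s$ is an \emph{inner $2$-minor}. These binomials generate $I_\cP\subset S=K[x_v:v\in V]$, and $K[\cP]=S/I_\cP$.

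We call the maximal horizontal and vertical edge intervals of $\cP$ its \emph{rows} and \emph{columns}, and both are \emph{lines}. Every vertex lies on exactly one row and one column.

Following \cite{CNV}, a set $X\subseteq V$ is \emph{admissible} if $U=V\setminus X$ satisfies:
\begin{equation}\tag{A}\label{A}
\text{if two opposite corners of an inner interval are in $U$, then all four corners are in $U$.}
\end{equation}
If $\mathfrak p\supseteq I_\cP$ is prime, then $\{v:x_v\in\mathfrak p\}$ is admissible.

A \emph{chain} $\cW$ is a cyclic sequence $I_1,\dots,I_l$ of inner intervals, with vertices $v_1,\dots,v_l$ such that $v_i$ and $v_{i+1}$ are adjacent corners of $I_i$. We denote by $z_i$ and $u_i$ the corners of $I_i$ opposite to $v_i$ and $v_{i+1}$, respectively. The segments $[v_i,v_{i+1}]$ are the \emph{steps} of $\cW$, and the vertices lying on them form its \emph{necklace}. Put $f_\cW=\prod x_{z_i}-\prod x_{u_i}$. Applying the relations $x_{v_i}x_{z_i}\equiv x_{v_{i+1}}x_{u_i}$ in turn gives
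\begin{equation}\tag{B}\label{B}
x_{v_i}f_\cW\in I_\cP\qquad\text{for all } i.
\end{equation}

\begin{definition}
A \emph{zig-zag walk} \cite{MRR} is a chain of distinct intervals such that
\begin{itemize}
\item[(Z1)] $I_i\cap I_{i+1}=\{v_{i+1}\}$ for all $i$, that is, $I_i$ and $I_{i+1}$ lie in opposite quadrants at $v_{i+1}$;
\item[(Z2)] no inner interval contains both $z_i$ and $z_j$ with $i\ne j$.
\end{itemize}
We speak of a \emph{weak zig-zag walk} if (Z2) is replaced by
\begin{itemize}
\item[(Z2$'$)] $f_\cW\neq0$, and no two of the $z_i$ are opposite corners of an inner interval.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:weak}
Condition (Z2) implies (Z2$'$), because it prevents $u_1$ from being one of the $z_j$. Under (Z2$'$), no term of an inner $2$-minor divides $\prod x_{z_i}$, so $f_\cW\notin I_\cP$, and $I_\cP$ is not prime by \eqref{B}. This is the argument of \cite[Corollary 3.6]{MRR}. Since simple polyominoes are prime \cite[Theorem 2.2]{QSS}, they have no weak zig-zag walks.
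\end{remark}

\emph{From now until the end of Section~\ref{sec:primary}, $\cP$ is weakly connected and has exactly one hole.} Then $|V|-|E|+|\cP|=0$. Each line has one more vertex than edges, so the number of lines is
\[d=2|V|-|E|=|V|-|\cP|.\]

A \emph{tour} is a cyclic sequence $\gamma=(p_1,\dots,p_{2n})$ of vertices such that $p_{2i-1},p_{2i}$ share a row and $p_{2i},p_{2i+1}$ share a column. Put $f_\gamma=\prod x_{p_{2i-1}}-\prod x_{p_{2i}}$. A tour traces a closed polygon, whose winding number around the hole is denoted by $\wind(\gamma)$. Fix the centre $o$ of a cell of the hole, and set $\chi(v)=1$ if $v$ is below and to the left of $o$, and $\chi(v)=0$ otherwise. Counting crossings with the downward ray from $o$ gives
\[\wind(\gamma)=\sum_{i}\big(\chi(p_{2i-1})-\chi(p_{2i})\big).\]

For $U\subseteq V$, let $G_U$ be the bipartite graph whose nodes are all the lines of $\cP$, and in which each $v\in U$ is an edge joining the row and the column of $v$. Its closed walks are the tours with all $p_i\in U$.

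\section{Gr\"obner bases of polyominoes with one hole}\label{sec:groebner}

\subsection{Ordering the lines}

\begin{lemma}\label{lem:orient}
The edges of $\cP$ can be oriented so that
\begin{enumerate}
\item opposite edges of each cell point in the same direction;
\item every vertex has one or two outgoing edges, and if two, they are sides of a cell of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{strip} is an inner interval of height one that is maximal among those of height one. Consider the multigraph whose nodes are the rows, and in which each strip joins the two rows containing its horizontal sides. It is connected. If $\cP$ has $e_1$ horizontal and $e_2$ vertical edges, it has $|V|-e_1$ nodes and $e_2-|\cP|$ edges, and these numbers are equal. So it has exactly one cycle. Orient the cycle cyclically and all other strips towards it. Then each row $h$ has exactly one outgoing strip $s(h)$, leading to a row $h^*$.

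Let $\rho_h$ send an integer to the nearest abscissa of a vertex of $s(h)$. There are integers $\xi(h)$ with $\xi(h)=\rho_h(\xi(h^*))$ for all $h$. Indeed, the composite of the $\rho_h$ around the cycle is a non-decreasing self-map of a finite interval, so it has a fixed point, and this determines all the other values.

Orient the vertical edges of $s(h)$ from $h$ to $h^*$, and the edges of $h$ towards the abscissa $\xi(h)$. The abscissae $\xi(h)$ and $\xi(h^*)$ lie on the same side of each cell of $s(h)$, which gives (1). A vertex of $h$ has an outgoing vertical edge exactly when it lies on $s(h)$, and an outgoing horizontal edge exactly when its abscissa is not $\xi(h)$. The vertex of $h$ with abscissa $\xi(h)$ lies on $s(h)$, so (2) follows.
\end{proof}

Call a function on $V$ \emph{additive} if its sums over the two pairs of opposite corners of each cell agree. On an inner interval, it is then a function of the abscissa plus a function of the ordinate.

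\begin{proposition}\label{prop:order}
There are additive functions $\varphi,\psi\colon V\to\Z$, injective on each column and on each row respectively, with the following properties. Order each column by $\varphi$ and each row by $\psi$, and denote these orders by $\prec$. Then:
\begin{itemize}
\item[(O1)] within an inner interval, all rows are ordered alike, and so are all columns;
\item[(O2)] if $v\prec p$ on a row and $v\prec q$ on a column, then $v,p,q$ are corners of an inner interval;
\item[(O3)] no vertex is last on both of its lines;
\item[(O4)] if $v\prec p$ on one line and $p$ is last on its other line, then $v$ is last on its other line.
\end{itemize}
\end{proposition}

\begin{proof}
Use the orientation of Lemma~\ref{lem:orient}. By (2), all edges of a line point towards one vertex, its \emph{sink}. Let $a(v)$ and $b(v)$ be the distances from $v$ to the sinks of its row and of its column, and let $Q(v)$ be the rectangle spanned by $v$ and these two sinks. Applying (1) and (2) cell by cell shows that $Q(v)$ is degenerate or inner, and that all its edges point away from $v$. Thus along a horizontal edge $a$ drops by one and $b$ does not decrease. The same holds for vertical edges with $a,b$ exchanged. By (1), $a$ and $b$ are additive.

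For $v=(i,j)$ and a large integer $N$, put
\[\varphi(v)=N^2a(v)-Nb(v)+j,\qquad \psi(v)=N^2b(v)-Na(v)+i.\]
So columns are ordered lexicographically by $(a,-b,j)$, and rows by $(b,-a,i)$. Additivity gives (O1). Every edge points to a later vertex, which gives (O3).

For (O2), note that $b(p)\ge b(v)$ and $a(q)\ge a(v)$. Let $r$ and $s$ be the sinks of the row and of the column of $v$. Since edges point to later vertices, either $p\in[v,r]$ or $r$ lies strictly between $v$ and $p$. The same alternative holds for $q$ and $s$.

Suppose that $p\in[v,r]$. The rectangles $Q(v)$ and $Q(q)$ have sides $[v,s]$ and $[q,s]$. Both extend in the direction of the horizontal edge leaving $s$, by at least $a(v)$. So they cover the rectangle spanned by $v,p,q$, which is therefore inner. The case $q\in[v,s]$ is symmetric.

In the remaining case $Q(v)$ is non-degenerate. Let $t$ be its corner opposite to $v$. The rectangle $Q(p)$ lies on the other side of the column of $r$, and contains the side $[r,t]$ of $Q(v)$ because $b(p)\geq b(v)$. Hence both horizontal edges at $t$ point to $t$. Using $Q(q)$, so do both vertical edges. This contradicts (2).

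Finally, if $v\prec p$ on one line and $v\prec q$ on the other, then the fourth corner given by (O2) follows $p$ by (O1). This proves (O4).
\end{proof}

Property (O2) is a local form of the ordering of chordal bipartite graphs that underlies \cite{OH,QSS}. Here each line is ordered separately, which allows the orders to increase forever around the hole. From now on we use only Proposition~\ref{prop:order}, which is symmetric in rows and columns.

By (O1), each inner interval has an \emph{initial} corner, which precedes both adjacent corners. The opposite corner follows both, and is called \emph{final}. The other two are the \emph{middle} corners.

\subsection{The initial ideal and its shellability}

\begin{proposition}\label{prop:GB}
There is a monomial order for which the inner $2$-minors form a Gr\"obner basis of $I_\cP$, and the leading term of each is the product of the variables at the middle corners.
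\end{proposition}

\begin{proof}
For an inner interval $I$, let $\mu(I)$ be the increment of $\psi$ from left to right times the increment of $\varphi$ from bottom to top. By additivity, $\mu(I)$ is the sum of $\mu(C)$ over the cells $C$ of $I$. Give $x_v$ the weight $M-\sum\mu(C)$, where $M$ is large and $C$ runs over the cells of $\cP$ below and to the left of $v$. The weight of the anti-diagonal term of the minor of $I$, minus that of the diagonal term, is $\mu(I)$. This is non-zero, and it is positive exactly when the anti-diagonal corners are the middle ones. Refine the weight to a monomial order.

Write $(hc)$ for the variable at the intersection of a row $h$ and a column $c$. Consider two minors with leading terms $(hc)(h_1c_1)$ and $(hc)(h_2c_2)$. Their $S$-polynomial is $\pm(m_1-m_2)$, where
\[m_1=(hc_1)(h_1c)(h_2c_2),\qquad m_2=(hc_2)(h_1c_1)(h_2c).\]
Compare rows along $c$ and columns along $h$. Up to symmetry there are two cases.

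\emph{Case 1: $h\prec h_1$, $h\prec h_2$ and $c_1\preceq c_2\prec c$.} Put $m_3=(hc_1)(h_1c_2)(h_2c)$. If $c_1=c_2$, then $m_2=m_3$. Otherwise the rectangle on $h,h_1,c_1,c_2$ is inner by (O2), and its minor reduces $m_2$ to $m_3$. If $h_1=h_2$, then $m_1=m_3$. Otherwise the rectangle on $h_1,h_2,c_2,c$ is covered by the inner intervals already considered, and $m_1-m_3$ is a multiple of its minor.

\emph{Case 2: $h_1\prec h\prec h_2$ and $c_2\prec c\prec c_1$.} By (O2), the rectangles on $h,h_2,c_2,c_1$ and on $h_1,h_2,c,c_1$ are inner. Their minors reduce $m_1$ and $m_2$ to $(h_1c)(hc_2)(h_2c_1)$.

In both cases $m_1-m_2$ is a sum of multiples of inner $2$-minors whose terms are all smaller than $(hc)(h_1c_1)(h_2c_2)$. Buchberger's criterion applies.
\end{proof}

Let $\Delta$ be the simplicial complex on $V$ with Stanley--Reisner ideal $\ini(I_\cP)$. For $F\subseteq V$, let $A(F)$ be the set of vertices that precede an element of $F$ on their row, and $B(F)$ the set of those that do so on their column. By (O2),
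\[F\in\Delta\iff A(F)\cap B(F)=\emptyset.\]
For a row $h$, let $m_F(h)$ be the first vertex of $h$ in $B(F)$, or the last vertex of $h$ if there is none. For a column, define $m_F$ in the same way using $A(F)$.

\begin{lemma}\label{lem:facets}
Let $F\in\Delta$. Then $F\cup\{m_F(\ell)\}\in\Delta$ for every line $\ell$. If $F$ is a facet, then $m_F(\ell)$ is the last element of $F$ on $\ell$, and $m_F$ is a bijection from the set of lines to $F$.
\end{lemma}

\begin{proof}
Let $\ell$ be a row and $m=m_F(\ell)$. Adding $m$ to $F$ adds to $A(F)$ only vertices preceding $m$ on $\ell$, and these are not in $B(F)$. It adds to $B(F)$ only vertices preceding $m$ on its column. If $m\in B(F)$, these already belong to $B(F)$. Otherwise $m$ is last on $\ell$, so by (O4) they are last on their rows and are not in $A(F)$. Thus $F\cup\{m\}\in\Delta$.

Now let $F$ be a facet, so that $m\in F$. No element of $F$ follows $m$ on $\ell$, since otherwise $m\in A(F)\cap B(F)$. Every element of $F$ is the last element of $F$ on at least one of its lines, so $m_F$ is surjective. If it were so on both, it would lie outside $A(F)\cup B(F)$. By the definition of $m_F$ it would be the last vertex of both lines, against (O3).
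\end{proof}

For closed paths, shellings of initial complexes were studied by Navarra \cite{N}.

\begin{theorem}\label{thm:CM}
The complex $\Delta$ is pure of dimension $d-1$ and shellable. Hence $I_\cP$ is radical and unmixed of height $|\cP|$, and $K[\cP]$ is Cohen--Macaulay and Koszul.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:facets}, every facet $F$ has $d$ elements. Moreover, $B(F)$ determines $m_F$ on the rows, hence $A(F)$, hence $F$. List the facets so that $|B(F)|$ is non-increasing, and let $F'$ come before $F$. We must find $v\in F\setminus F'$ and a facet before $F$ that contains $F\setminus\{v\}$.

Since $B(F')\not\subseteq B(F)$, there is a column $c$ with $p=m_F(c)\in B(F')$. Then $p$ is not last on $c$, so $p\in A(F)$. Let $q\prec v$ be the last two elements of $F$ on the row of $p$, so that $p\preceq q$. We have $v\notin F'$, because $p\notin A(F')$. Put $F_0=F\setminus\{v\}$. By Lemma~\ref{lem:facets}, $v$ is not the last element of $F$ on its column, so $B(F_0)=B(F)$.

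Let $c'$ be the column of $q$. By (O4), $q$ is not last on $c'$. Also $q\notin A(F_0)$, and the vertices preceding $q$ on $c'$ are in $B(F_0)$, hence not in $A(F_0)$. Therefore $m=m_{F_0}(c')$ follows $q$. Since $q\in A(F)$, we have $q\notin B(F)$, and so $m\notin F$. Thus $F''=F_0\cup\{m\}$ is a facet with $B(F'')\supseteq B(F)\cup\{q\}$, and it comes before $F$.

So $S/\ini(I_\cP)$ is reduced and Cohen--Macaulay of dimension $d=|V|-|\cP|$, and these properties pass to $K[\cP]$ (see \cite{HH}). The quadratic Gr\"obner basis gives the Koszul property.
\end{proof}

\section{Primary decomposition of polyominoes with one hole}\label{sec:primary}

\subsection{The minimal primes}

For a closed polygon $\gamma$ made of edges of $\cP$, let $\omega(\gamma)$ be the sum of the increments of $\varphi$ along its vertical segments. By additivity, $\omega$ vanishes on the boundary of each cell. The winding number identifies the first homology group of the union of the cells with $\Z$. Hence there is a constant $\kappa$ such that
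\begin{equation}\tag{C}\label{C}
\omega(\gamma)=\kappa\wind(\gamma).
\end{equation}

\begin{lemma}\label{lem:tour}
If $\gamma$ is a tour with $\wind(\gamma)=0$, then $f_\gamma\in I_\cP$.
\end{lemma}

\begin{proof}
We use induction on the length, a tour of length two having $f_\gamma=0$. Two equal consecutive vertices can be cancelled, so assume there are none. Since $\omega(\gamma)=0$, we can assign levels to the horizontal moves of $\gamma$ so that each vertical move changes the level by the increment of $\varphi$. Take a horizontal move of least level, with ends $v\prec p$. The other neighbour $q$ of $v$ in $\gamma$ satisfies $v\prec q$. By (O2) there is an inner $2$-minor $x_px_q-x_vx_t$. Replacing $q,v,p$ by $t$ gives a shorter tour $\gamma'$ of winding number zero, and $f_\gamma\equiv\pm x_vf_{\gamma'}$ modulo $I_\cP$.
\end{proof}

Let $X$ be admissible and $U=V\setminus X$. Take a variable $y_\ell$ for each line and a variable $t_H$ for each connected component $H$ of $G_U$. Let $J_X$ be the kernel of the homomorphism on $S$ given by
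\[x_v\longmapsto\begin{cases}0&\text{if }v\in X,\\ y_h\,y_c\,t_H^{\chi(v)}&\text{if $v=h\cap c$ is an edge of }H.\end{cases}\]
For $X=\emptyset$ this is a toric parametrization of the kind used in \cite{Sh,MRR}. The first assertion below shows that $J_X$ is the prime so denoted in \cite{CNV}. In particular, $J_\emptyset$ is the lattice ideal of $\cP$.

\begin{proposition}\label{prop:JX}
The ideal $J_X$ is the smallest prime $\mathfrak p\supseteq I_\cP$ with $\{v:x_v\in\mathfrak p\}=X$. Its height is $|\cP|+n_X$, where $n_X$ is the number of components of $G_U$, isolated nodes included, in which every tour has winding number zero.
\end{proposition}

\begin{proof}
Clearly $J_X$ is prime and contains exactly the variables indexed by $X$. By \eqref{A}, either both terms of an inner $2$-minor map to zero, or its corners form a tour in $U$ of winding number zero. So $I_\cP\subseteq J_X$.

Besides variables, $J_X$ is generated by binomials $x^\alpha-x^\beta$ in the variables of $U$ such that, on each component $H$, the vector $\alpha-\beta$ has sum zero along every line and is orthogonal to $\chi$. Since $H$ is connected, this restriction is the alternating sum of the edges of a closed walk in $H$, that is, of a tour. This tour has winding number zero. By Lemma~\ref{lem:tour}, $x^\alpha-x^\beta$ times a monomial in the variables of $U$ lies in $I_\cP$. Hence $J_X\subseteq\mathfrak p$ for every $\mathfrak p$ as in the statement.

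If $H$ has $k$ nodes, its incidence matrix has rank $k-1$. Appending the vector $\chi$ raises the rank exactly when $H$ has a tour of non-zero winding number. Summing over the components gives $\dim S/J_X=d-n_X$.
\end{proof}

\begin{definition}
An admissible set $X$ is \emph{avoidable} if every line of $\cP$ contains a vertex of a tour in $V\setminus X$ with non-zero winding number. Equivalently, $n_X=0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cP$ be a polyomino, or a weakly connected collection of cells, with exactly one hole. Then
\[I_\cP=\bigcap_{X\text{ avoidable}}J_X\]
is the minimal primary decomposition of $I_\cP$. All its components are prime of height $|\cP|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:CM}, $I_\cP$ is the irredundant intersection of the primes of height $|\cP|$ that contain it. By Proposition~\ref{prop:JX}, each of them is some $J_X$, and $J_X$ has height $|\cP|$ exactly when $X$ is avoidable. Different sets $X$ give different primes.
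\end{proof}

For a non-prime closed path, the two components found in \cite{CNV} correspond to the only two avoidable sets. In general there is no bound on their number.

\begin{example}
Let $n\ge2$ and let $\cP$ consist, up to translation, of the unit squares with centres $(i,j)\in\Z^2$ such that $0<|i|+|j|\le n$. Its vertices are the points $(\pm(k+\frac12),\pm(l+\frac12))$ with $k,l\geq0$ and $k+l\le n$. Partition $\{0,\dots,n\}$ into blocks of consecutive integers, and let $U$ consist of the vertices for which $k$ and $n-l$ are in the same block.

If vertices of $U$ with parameters $(k,l)$ and $(k',l')$ are opposite corners of an inner interval, then $k\le n-l'$ and $k'\le n-l$. So these four numbers lie in one block, and \eqref{A} holds. Every line contains a corner of one of the rectangular tours with $k+l=n$, and these surround the hole. Hence $I_\cP$ has at least $2^n$ minimal primes.
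\end{example}

\subsection{Minimal primes and zig-zag walks}

Fix a non-empty avoidable set $X$ and put $U=V\setminus X$. For a line $\ell$, let $e(\ell)$ be the last element of $U$ on $\ell$, and let $\sigma\ell$ be the other line through $e(\ell)$.

\begin{lemma}\label{lem:sigma}
The following hold.
\begin{enumerate}
\item For every line $\ell$, we have $e(\ell)\prec e(\sigma\ell)$ on $\sigma\ell$.
\item The row and the column of a vertex of $X$ lie in different components of $G_U$.
\item If a row $h$ and a column $c$ on the same cycle of $\sigma$ meet, then $c=\sigma h$ or $h=\sigma c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\dim S/J_X=d$ and $\ini(J_X)\supseteq\ini(I_\cP)+(x_v:v\in X)$, the set $U$ contains a facet $F$ of $\Delta$. Suppose that $u$ is the last element of $U$ on both its lines. If $u$ and an element of $F$ were the middle corners of an inner interval, the final corner would be in $U$ and would follow $u$. So $F\cup\{u\}\in\Delta$, and $u\in F$. This contradicts the injectivity of $m_F$.

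(2) Otherwise there is a tour $\gamma$ that uses some $v\in X$ once and has its other vertices in $U$. Take a tour $\delta$ in $U$, based at the row of $v$, with $\wind(\delta)=k>0$. Run through $\gamma$ $k$ times, and then through $\delta$ or its reverse until the winding number is zero. Exactly one term of the binomial of this tour lies in $J_X$, contradicting Lemma~\ref{lem:tour}.

(3) Suppose that $(h_0,c_0)$ is a counterexample. By (2), $p_0=h_0\cap c_0$ is in $U$, so it precedes $e(h_0)$ and $e(c_0)$. By (O2), $h_1=\sigma c_0$ meets $c_1=\sigma h_0$. As $\sigma$ is injective on the cycle, $(h_1,c_1)$ is again a counterexample. Iterating gives inner intervals $R_k$, for all $k\ge0$, with initial corner $p_k=h_k\cap c_k$, middle corners $e(h_k),e(c_k)$, and final corner $p_{k+1}$. All these corners are in $U$.

The abscissae of the $p_k$ cannot be strictly monotone. So for some $k$ the columns $c_k$ and $c_{k+2}$ lie on the same side of $c_{k+1}$. Along $h_{k+1}$ we have $c_k\prec c_{k+1}\prec c_{k+2}$. If $c_{k+2}$ lies between the other two, it crosses $R_k$. Then $h_k\cap c_{k+2}\in U$, by \eqref{A} applied to $p_k$ and $e(h_{k+1})$, and this vertex follows $e(h_k)$ by (O1). Otherwise $c_k$ crosses $R_{k+1}$. Then $h_{k+2}\cap c_k\in U$, by \eqref{A} applied to $e(c_k)$ and $p_{k+2}$, and this vertex follows $e(c_k)$. Both cases contradict the definition of $e$.
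\end{proof}

Call a chain \emph{good} if it has at least four intervals, all $v_i$ are in $X$, all $z_i$ and $u_i$ are in $U$, and no inner interval contains $z_i,z_j$, or $u_i,u_j$, with $i\ne j$.

\begin{lemma}\label{lem:good}
There exists a good chain.
\end{lemma}

\begin{proof}
Let $v\in X$. By (O2) and \eqref{A}, $v$ cannot precede elements of $U$ on both its lines. Choose a line $\ell$ through $v$ with $u=e(\ell)\prec v$, and put $z=e(\sigma\ell)$. By Lemma~\ref{lem:sigma}(1) and (O2), there is an inner interval with initial corner $u$ and middle corners $v,z$. Its final corner $v'$ is in $X$ by \eqref{A}. It lies on $\sigma^2\ell$, and it follows $v$ on the other line through $v$.

Iterating $v\mapsto v'$ leads to a chain with distinct vertices $v_1,\dots,v_l\in X$. A vertical step applies $\sigma^2$ to the row, and a horizontal step applies $\sigma^2$ to the column. Both kinds occur, since steps increase along their lines. So the rows of the $v_i$ run $k_1\ge1$ times through the rows of a cycle $C_1$ of $\sigma$, and their columns run $k_2\geq1$ times through the columns of a cycle $C_2$. By Lemma~\ref{lem:sigma}, these cycles have length at least four and lie in different components of $G_U$. In particular $l\geq4$.

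We claim that the polygon $\gamma$ formed by the steps is simple. A vertical step from $h$ to $\sigma^2h$ is a side of an inner interval whose opposite side lies on $\sigma h$. Every row meeting the step therefore meets $\sigma h$. By Lemma~\ref{lem:sigma}(3), no row of $C_1$ meets the interior of the step. So this interior contains no $v_j$ and meets no horizontal step. The symmetric statement holds for horizontal steps. Finally, two different steps cannot have the same ends, since they increase and the $v_i$ are distinct. This proves the claim, and so $|\wind(\gamma)|\le1$.

Let $\delta$ be the tour through the vertices $e(\ell)$, $\ell\in C_1$. Then $\omega(\delta)>0$ by Lemma~\ref{lem:sigma}(1), and $\omega(\gamma)=k_1\omega(\delta)$ by additivity. By \eqref{C}, $\wind(\gamma)=k_1\wind(\delta)\neq0$. Thus $k_1=1$, and symmetrically $k_2=1$.

Consequently the $z_i$ are the vertices $e(c)$ for the columns $c$ of $C_1$ and $e(h)$ for the rows $h$ of $C_2$, each taken once. No two of them share a line, since $e(\ell)$ lies only on $\ell$ and $\sigma\ell$. If two lay in one inner interval, they would thus be opposite corners of an inner interval. By \eqref{A}, all its corners would be in $U$, so the two would come from the same cycle. They would both be last in $U$ on their columns, or both on their rows, which is impossible by (O1). The same argument applies to the $u_i$, which are the vertices $e(\ell)$ for the rows of $C_1$ and the columns of $C_2$.
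\end{proof}

\begin{theorem}\label{thm:zigzag}
Every non-empty avoidable set contains the necklace of a zig-zag walk. In particular, a polyomino with one hole is prime if and only if it has no zig-zag walk.
\end{theorem}

\begin{proof}
Take a good chain for which the sum of the areas of the intervals is least. Its necklace lies in $X$ by \eqref{A}. It satisfies (Z2), so its intervals are distinct. It remains to prove (Z1). Up to a symmetry of the plane, let
\[v_i=(s,0),\quad v_{i+1}=(0,0),\quad u_i=(s,p),\quad z_i=(0,p).\]
Let $z_{i+1}=(r,q)$. Condition (Z1) at $v_{i+1}$ says that $pq<0$ and $rs<0$.

\emph{Case 1: the two steps are parallel.} Then $u_{i+1}=(0,q)$. If $pq>0$, then $z_i\in I_{i+1}$ or $u_{i+1}\in I_i$. If $pq<0$ and $rs>0$, then $I_i\cup I_{i+1}$ contains the rectangle spanned by $z_i,z_{i+1}$ or the one spanned by $u_i,u_{i+1}$. All of these are excluded. So (Z1) holds for parallel steps in every good chain.

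\emph{Case 2: the two steps are perpendicular.} Then $u_{i+1}=(r,0)$ and $v_{i+2}=(0,q)$. Suppose that (Z1) fails. If $pq>0$, then $|q|<|p|$, since $z_i\notin I_{i+1}$. If $rs>0$, then $|s|<|r|$, since $u_{i+1}\notin I_i$. In either case the rectangle spanned by the origin and $v^*=(s,q)$ lies in $I_i\cup I_{i+1}$. Hence the rectangle $I'$ with corners $v_i,v^*,z_{i+1},u_{i+1}$ and the rectangle $I''$ with corners $v^*,v_{i+2},z_i,u_i$ are inner, and $v^*\in X$ by \eqref{A}. Replacing $I_i,I_{i+1}$ by $I',I''$ gives another good chain.

If $pq>0$ and $rs>0$, the area drops by $2|qs|$. Together with Case 1, this shows that in a good chain of least area no two consecutive intervals lie in the same quadrant.

Up to reversing the chain, we are left with $pq>0$ and $rs<0$. The new chain then also has least area. At $v_{i+2}$, the intervals $I_{i+1}$ and $I''$ lie in opposite quadrants and have perpendicular steps. The step of $I_{i+2}$ is parallel to one of these two steps. By Case 1, $I_{i+2}$ is opposite to the corresponding interval, so it lies in the same quadrant as the other. This contradiction proves (Z1).

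If $I_\cP$ is not prime, Theorem~\ref{thm:main} provides a non-empty avoidable set, and hence a zig-zag walk. The converse is Remark~\ref{rem:weak}.
\end{proof}

\section{Polyominoes with more than one hole}\label{sec:counter}

\noindent We use the following four polyominoes. A symbol \texttt{\#} marks a cell, and the lower left position of each diagram is the cell $(0,0)$. The polyominoes $\mathcal A,\mathcal B,\mathcal C$ have two holes, and $\mathcal D$ has three.

\begin{verbatim}
              ..###.
              ###..#                      .###..###..###.
    .###.     .###.#     .####.####.      ##.####.####.##
    ###.#     ##.###     ##..###..##      #....##.##....#
    #.###     ..###.     ##.#####.##      ##...#####...##
    .###.     ..#.#.     .##.....##.      .####.....####.

      A         B             C                  D
\end{verbatim}

\subsection{Height and unmixedness}

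\begin{theorem}\label{thm:height}
For every $n\ge2$ there is a polyomino $\cP$ with $n$ holes and $\hgt I_\cP\le|\cP|-n+1$. Its ideal is not unmixed, and $K[\cP]$ is not Cohen--Macaulay.
\end{theorem}

\begin{proof}
From the rectangle $R=[0,2n+1]\times[0,n+2]$ remove the four corner cells and the cells $(2j-1,j)$ for $1\le j\le n$. What remains is a polyomino with $n$ holes and $2n^2+4n-2$ cells. For $n=2$ it is $\mathcal A$. Let $X$ be the set of the $2n(n+1)$ vertices interior to $R$.

An inner $2$-minor lies in $(x_v:v\in X)$ unless two opposite corners of its interval are on the boundary of $R$. They cannot be on adjacent sides of $R$, since the corner cells are missing. They cannot be on the left and right sides, since a cell is missing at every level. So the interval is one of the $n-1$ intervals $[2i,2i+1]\times[0,n+2]$ with $1\le i<n$. Hence $I_\cP$ lies in a proper ideal with $2n(n+1)+n-1=|\cP|-n+1$ generators, and Krull's theorem gives the bound. An unmixed polyomino ideal has height $|\cP|$ by \cite[Theorem 3.1]{HHM}, so $I_\cP$ is not unmixed.
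\end{proof}

\subsection{Radicality}

\begin{theorem}\label{thm:radical}
The ideal $I_{\mathcal B}$ is not radical.
\end{theorem}

\begin{proof}
Write $x_{ij}$ for $x_{(i,j)}$, and work modulo $I_{\mathcal B}$. Put
\[f=x_{30}x_{63}x_{26}x_{02}-x_{20}x_{62}x_{36}x_{03},\qquad m=x_{50}x_{65}x_{36}x_{04},\qquad m'=x_{40}x_{63}x_{56}x_{05}.\]
The intervals
\[[2,3]\times[0,2],\quad[3,6]\times[2,3],\quad[2,3]\times[3,6],\quad[0,2]\times[2,3]\]
form a chain around the missing cell $(2,2)$, with binomial $f$. So $x_{33}f\equiv0$ by \eqref{B}. The minors of
\[[4,5]\times[0,3],\quad[5,6]\times[3,5],\quad[3,5]\times[5,6],\quad[0,3]\times[4,5],\]
applied in turn, give $x_{43}m\equiv x_{34}m'$. The cell $(3,3)$ gives $x_{43}x_{34}\equiv x_{33}x_{44}$. Thus $g=x_{43}mf$ satisfies
\[g^2\equiv x_{43}x_{34}\,mm'f^2\equiv x_{33}x_{44}\,mm'f^2\equiv0.\]

Call a vertex \emph{outer} if one of its coordinates is $0$ or $6$. Define $\theta\colon S\to K[\varepsilon]/(\varepsilon^2)$ as follows. For outer vertices, put $\theta(x_{ij})=1$, except that $\theta(x_{20})=0$. For the others, put $\theta(x_{ij})=0$ if $i,j\le3$, and $\theta(x_{ij})=\varepsilon$ otherwise.

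A minor with no outer corner maps to zero, since $\varepsilon^2=0$. An inner interval with an outer corner lies in one of the eight intervals above, in $[2,5]\times[5,6]$, or in $[5,6]\times[2,5]$. It has two adjacent outer corners, and its other two corners have equal images. These images are zero if $(2,0)$ is a corner. So $\theta(I_{\mathcal B})=0$, while $\theta(g)=\varepsilon$. Hence $g\notin I_{\mathcal B}$.
\end{proof}

\subsection{The zig-zag walk conjecture}

Call a vertex a \emph{joint} if two diagonally opposite cells at it belong to the polyomino. By (Z1), every $v_i$ of a weak zig-zag walk is a joint. We specify a chain by listing its $v_i$ and $z_i$. Note that $\mathcal C$ and $\mathcal D$ are symmetric about a vertical axis.

\begin{theorem}\label{thm:false}
The polyomino $\mathcal C$ is not prime and has no zig-zag walk.
\end{theorem}

\begin{proof}
Consider the chain
\[\begin{array}{c|cccccccc}
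v_i&(1,1)&(3,1)&(8,1)&(10,1)&(10,3)&(6,3)&(5,3)&(1,3)\\
z_i&(3,0)&(8,2)&(10,0)&(11,3)&(6,4)&(5,2)&(1,4)&(0,1)
\end{array}\]
The only two $z_i$ in a common inner interval are $(8,2)$ and $(5,2)$, and they share a row. Also $u_1=(1,0)$ is not among the $z_i$. So (Z2$'$) holds, and $\mathcal C$ is not prime by Remark~\ref{rem:weak}.

Suppose that $\mathcal C$ has a zig-zag walk. Deleting the cells $(2,0)$ and $(8,0)$ leaves a simple polyomino. By Remark~\ref{rem:weak} and symmetry, we may assume that an interval of the walk contains the cell $(2,0)$. It has the form $[i,3]\times[0,1]$. There is no joint on $y=0$, so $(3,1)$ is an end of its step. The neighbouring interval at $(3,1)$ has the form $[3,k]\times[1,2]$, and the only joint available for the other end of its step is $(8,1)$. Thus $T=[3,8]\times[1,2]$ belongs to the walk, with its step on $y=1$. By (Z2), the corner $z_j$ of every other interval lies outside $T$.

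The steps form a closed polygon, so the step of some $I_j\ne T$ also crosses the band $5<x<6$. As $z_j\notin T$, we have $I_j\subseteq[4,7]\times[1,3]$, and $z_j$ is on $y=3$. The lower side of $[4,7]\times[1,3]$ contains no joint. So $I_j=[p,q]\times[2,3]$, with its step on $y=2$. The neighbouring interval at $(p,2)$ is then properly contained in $T$, a contradiction.
\end{proof}

One might hope to repair the conjecture by allowing weak zig-zag walks. This also fails.

\begin{theorem}\label{thm:weakfalse}
The polyomino $\mathcal D$ is not prime and has no weak zig-zag walk.
\end{theorem}

\begin{proof}
Consider the chain $\cW$ given by
\[\setlength{\arraycolsep}{3pt}\begin{array}{c|cccccccccc}
v_i&(1,1)&(5,1)&(10,1)&(14,1)&(14,4)&(11,4)&(9,4)&(6,4)&(4,4)&(1,4)\\
z_i&(5,0)&(10,2)&(14,0)&(15,4)&(11,5)&(9,3)&(6,5)&(4,3)&(1,5)&(0,1)
\end{array}\]
Let $Z$ consist of the $z_i$ and the vertices $(9,2),(10,3)$. Two elements of $Z$ lie in a common inner interval only if both are corners of the cell $(9,2)$. So $I_{\mathcal D}$ vanishes at the indicator vector of $Z$. There $f_\cW$ takes the value $1$, since $u_1=(1,0)\notin Z$. By \eqref{B}, $\mathcal D$ is not prime.

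Suppose that $\mathcal D$ has a weak zig-zag walk. As before, if one of its intervals contains the cell $(4,0)$, then $(5,1)$ is an end of its step. The neighbouring step joins $(5,1)$ to a joint, which is $(5,3)$ or $(10,1)$. From $(5,3)$ the walk could only continue to $(3,3)$, $(4,3)$ or $(5,4)$, none of which is a joint. So the neighbouring interval is $T=[5,10]\times[1,2]$, with its step on $y=1$. The symmetric statement holds for the cell $(10,0)$.

\emph{Case 1: some interval contains the cell $(4,0)$ or $(10,0)$.} By symmetry, assume that the step of $T$ runs from left to right. Then $(10,2)$ is one of the $z_i$, and the next step crosses the band $10<x<11$. The step of another interval $I_j$ must cross this band from right to left. Only one interval is the neighbour of $T$ at $(10,1)$, so $I_j$ does not contain the cell $(10,0)$. Hence $I_j\subseteq[8,12]\times[3,4]$. None of $(11,3),(12,3),(10,4)$ is a joint, so this step ends at $(8,4)$ or $(9,4)$. Then $z_j$ is $(8,3)$ or $(9,3)$. Both are opposite to $(10,2)$ in an inner interval, against (Z2$'$).

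\emph{Case 2: no interval contains these cells.} Deleting them and the cell $(7,1)$ leaves a simple polyomino, so some $I_i$ contains the cell $(7,1)$. Then $I_i\subseteq T$. The only joints on the lower side of $T$ are $(5,1)$ and $(10,1)$, and the walk does not use them. So the step of $I_i$ is on $y=2$, and by symmetry we assume it runs from left to right. It ends at a joint $(k,2)$ with $k\in\{8,9\}$, and $z_i=(k,1)$. The interval $I_{i+1}$ has lower left corner $(k,2)$, and remains inner when extended one unit downwards. So $z_i$ and $z_{i+1}$ are opposite corners of an inner interval, against (Z2$'$).
\end{proof}

\section{Concluding remarks and open questions}

\noindent Section~\ref{sec:counter} shows that ``one hole'' cannot be replaced by ``two holes'' in the statements on radicality, unmixedness, height or zig-zag walks. We do not obtain a primary decomposition, or a primality criterion, for polyominoes with several holes. The following questions remain.

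\begin{itemize}
\item[(a)] By Theorem~\ref{thm:main}, a polyomino with one hole is prime exactly when $\hgt J_X>|\cP|$ for every non-empty admissible set $X$. With $J_X$ as in \cite{CNV}, does this criterion hold for all polyominoes?
\item[(b)] Is $\hgt I_\cP\ge|\cP|-n+1$ for every polyomino with $n\ge1$ holes? This holds for $n=1$, and Theorem~\ref{thm:height} shows that no larger bound is possible.
\item[(c)] Does every non-prime polyomino with exactly two holes have a weak zig-zag walk?
\end{itemize}

\end{document}
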